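\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Id}{\mathtt{I}}
\newcommand{\spn}[1]{\mathrm{span}(#1)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vk}{\mathbf{k}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\title{The Exact Outlier Threshold of Low-Rank Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a data set in which some points come from a union of subspaces and a fraction $\gamma$ are outliers. How large can $\gamma$ be before \emph{Low-Rank Representation} (LRR) stops recovering the row space of the samples and the positions of the outliers? Liu, Xu and Yan gave a sufficient condition in terms of the rank $r_0$, the incoherence $\mu$ and a conditioning parameter $\beta$. Under their hypotheses we determine the exact worst-case threshold, $\gamma/(1-\gamma)=f_1(\beta)/(\mu r_0)$. Here $f_1$ is given by a maximization over two real variables and satisfies $f_1(\beta)\ge\beta^2/(2-\beta^2)$. We then drop the hypothesis that the outliers are linearly independent of the samples, and allow an arbitrary dictionary. In that setting the exact threshold is $\beta^2/((1+\sqrt{1-\beta^2})^2\mu r_0)$, and we also find the exact range of the regularization parameter. As a special case, the constant $9/121$ in the guarantee for Outlier Pursuit improves to the optimal value $1$.
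\end{abstract}

\section{Introduction}
Our starting point is a data matrix of the form
\begin{equation}\label{eq:model}
X=X_0+C_0 .
\end{equation}
The nonzero columns of $X_0$ are samples from a union of subspaces and have total rank $r_0$. The remaining columns, a fraction $\gamma$ of all, are outliers and form $C_0$. Only $X$ is observed. We want the row space of $X_0$, which governs the segmentation of the samples, and the column support of $C_0$. How many outliers can a convex program tolerate in this task? And which hypotheses does it really need?

The program we study is \emph{Low-Rank Representation} (LRR; Liu et al., 2010, 2013),
\begin{equation}\label{eq:lrr}
\min_{Z,C}\ \|Z\|_*+\lambda\|C\|_{2,1},\qquad\text{s.t.}\quad X=DZ+C,
\end{equation}
where $D$ is a dictionary. The usual choice is $D=X$. The choice $D=\Id$ gives the Outlier Pursuit method of Xu et al.\ (2012).

The closest earlier work is that of Liu, Xu and Yan (2012), with a journal version in Liu et al.\ (2016). They take $D=X$, assume that the row space of $X$ contains that of $X_0$, and prove exact recovery when
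\begin{equation}\label{eq:old}
\frac{\gamma}{1-\gamma}\le\frac{f_0(\beta)}{\mu r_0},\qquad f_0(\beta)=\frac{324\beta^2}{49(11+4\beta)^2}.
\end{equation}
The parameters $\mu$ and $\beta$ are recalled in Section~\ref{sec:settings}. They also ask whether their analysis extends to dictionaries other than $X$ and $\Id$. For $D=\Id$, Xu et al.\ (2012) prove recovery when $\gamma/(1-\gamma)\le 9/(121\mu r_0)$. These guarantees have served as the basis or benchmark of later work (Talwalkar et al., 2013; Maunu and Lerman, 2019), and we know of no improvement of either under the same hypotheses.

We determine the best possible form of both. Under the hypotheses of Liu, Xu and Yan, we find the optimal function $f_1$ that can replace $f_0$ in \eqref{eq:old}. It exceeds $f_0$ by a factor of more than $9$ for every $\beta$, and by a factor of $34$ at $\beta=1$. We then remove the row space hypothesis, which fails as soon as the outliers span the ambient space, and treat every dictionary that can represent the samples. The optimal function in this generality, $f_2$, is different from $f_1$ but still larger than $f_0$.

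Other recovery results concern different models. Zhang et al.\ (2015) allow more outliers in Outlier Pursuit under an additional condition on the outliers. Liu and Li (2014) study general dictionaries for randomly located entrywise errors. Lerman and Zhang (2026) find the sharp transition of a different method, Tyler's M-estimator. Our results are deterministic and concern the worst case for \eqref{eq:lrr}. The proofs use the oracle problem and the dual conditions introduced by Xu et al.\ (2012) and adapted to LRR by Liu, Xu and Yan (2012). What is new is a lossless estimate of the dual certificate, together with examples that attain it.

\section{Preliminaries}
\subsection{Summary of Notations}
For a matrix $M$, we write $[M]_i$ for its $i$-th column, $\spn{M}$ for its column space and $M^+$ for its pseudoinverse. The norms $\|M\|$, $\|M\|_*$ and $\|M\|_{2,1}$ are the spectral norm, the nuclear norm and the sum of the Euclidean lengths of the columns. For vectors, $|u|$ is the Euclidean length and $u\cdot v$ the inner product. The all-ones vector of length $\ell$ is $\one_\ell$.

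The matrix $X$ is $d\times n$. The column support of $C_0$ is $\mathcal I_0$, and $m=|\mathcal I_0|=\gamma n$. As usual in this model, $X_0\ne0$ vanishes on $\mathcal I_0$ and no outlier lies in $\spn{X_0}$. The columns of $V_0\in\mathbb R^{n\times r_0}$ form an orthonormal basis of the row space of $X_0$, and $X=U_X\Sigma_XV_X^T$ is a skinny SVD. We always assume $\spn{X_0}\subseteq\spn{D}$, which is automatic for $D=X$ and $D=\Id$.

\subsection{Relation Between Row Space and LRR}
If the subspaces are independent, the entries of $V_0V_0^T$ that link different subspaces vanish (Costeira and Kanade, 1998). This is why $V_0$ is the object to recover. In a dictionary $D$, the natural representation of the samples is $D^+X_0$. It has the same row space as $X_0$, so after rotating $V_0$ we may write its skinny SVD as
\begin{equation}\label{eq:Z0}
D^+X_0=U\Lambda V_0^T .
\end{equation}

\begin{defn}
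LRR \emph{succeeds} if every optimal solution $(Z^*,C^*)$ of \eqref{eq:lrr} has $\spn{Z^*}=\spn{U}$ and the column support of $C^*$ is $\mathcal I_0$. Otherwise it \emph{fails}.
\end{defn}

If LRR succeeds, then $Z^*$ agrees with $D^+X_0$ outside $\mathcal I_0$, because $D$ is injective on $\spn U$. Setting the detected outlier columns of $Z^*$ to zero therefore leaves a matrix whose row space is exactly $\spn{V_0}$.

\section{Settings and Results}
\subsection{Problem Settings}\label{sec:settings}
We use the three conditions of Liu, Xu and Yan (2012). The first is needed only in Theorem~\ref{thm:one}, and the second is extended to general dictionaries.

\subsubsection{The Row Space Condition}
This is the condition
\begin{equation}\label{eq:row}
\spn{V_0}\subseteq\spn{V_X}.
\end{equation}
It says that $V_0=X^TG$ for some $G$, that is, $G^TX_0=V_0^T$ and $G^TC_0=0$. Hence it is equivalent to $\spn{X_0}\cap\spn{C_0}=\{0\}$. If $D=X$ and \eqref{eq:row} holds, then $X^+X_0=X^+XV_0V_0^T=V_0V_0^T$. So $U=V_0$ and $\Lambda=\Id$, and success means that the column space of $Z^*$ is $\spn{V_0}$ and that the outliers are identified. This is the notion of success used by Liu, Xu and Yan.

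\subsubsection{Relative Well-Definedness}
\begin{defn}
The dictionary $D$ is \emph{relatively well-defined} (RWD) with parameter $\beta\in(0,1]$ if
\[
\|(D^+)^TU\|\le\frac1{\beta\|D\|}.
\]
We write $\omega=\beta^{-2}-1$.
\end{defn}
For $D=X$ under \eqref{eq:row}, the left side is $\|\Sigma_X^{-1}V_X^TV_0\|$, which gives the original definition. Every dictionary is RWD with $\beta$ equal to the ratio of its smallest positive singular value to its largest.

\subsubsection{Incoherence}
\begin{defn}
The matrix $X_0$ is \emph{column-incoherent} with parameter $\mu$ if
\[
\max_i|V_0^T\mathbf e_i|^2\le\nu,\qquad\text{where}\quad\nu=\frac{\mu r_0}{(1-\gamma)n}.
\]
\end{defn}
It is convenient to measure the number of outliers and the size of $\lambda$ by
\[
\tau=m\nu=\frac{\mu r_0\gamma}{1-\gamma},\qquad s=\lambda\|D\|\sqrt m .
\]

\subsection{The Main Results}
Define
\begin{equation}\label{eq:kappa}
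\kappa=\max\Big\{\frac{3+ab}{2}\ :\ a,b\in[0,1],\ \ 2(a+b)(3+a)\le\omega(1-a)(1-b)^2\Big\},
\end{equation}
and
\[
f_1(\beta)=\frac1{1+\kappa\omega},\qquad f_2(\beta)=\frac{1-\sqrt{1-\beta^2}}{1+\sqrt{1-\beta^2}} .
\]
Clearly $3/2\le\kappa\le2$, and $\kappa\to2$ as $\beta\to0$. Thus
\[
\frac{\beta^2}{2-\beta^2}\le f_1(\beta)\le\frac{2\beta^2}{3-\beta^2}.
\]

\begin{thm}\label{thm:one}
Let $D=X$. Suppose that \eqref{eq:row} holds, $X$ has RWD parameter $\beta$, and $X_0$ has incoherence parameter $\mu$. If
\[
s<1\qquad\text{and}\qquad\lambda^2\|X\|^2>\frac{\nu}{f_1(\beta)},
\]
then LRR succeeds and its solution is unique. In particular, define $\gamma^*$ by
\[
\frac{\gamma^*}{1-\gamma^*}=\frac{f_1(\beta)}{\mu r_0}.
\]
Then $\lambda=1/(\|X\|\sqrt{\gamma^*n})$ succeeds for every $\gamma<\gamma^*$.
\end{thm}

\begin{thm}\label{thm:two}
Let $D$ be any dictionary with RWD parameter $\beta$, and let $X_0$ have incoherence parameter $\mu$. Condition \eqref{eq:row} is not assumed. If
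\begin{equation}\label{eq:range}
s<1\qquad\text{and}\qquad\lambda^2\|D\|^2>\nu\Big(1+\frac{\omega}{1-s^2}\Big),
\end{equation}
then LRR succeeds and its solution is unique. In particular, define $\gamma^*$ by
\[
\frac{\gamma^*}{1-\gamma^*}=\frac{f_2(\beta)}{\mu r_0}.
\]
Then $\lambda=\|D\|^{-1}\big((1+\sqrt{1-\beta^2})\gamma^*n\big)^{-1/2}$ succeeds for every $\gamma<\gamma^*$.
\end{thm}

For $m\ge1$, the second inequality in \eqref{eq:range} reads $\tau<s^2(1-s^2)/(\beta^{-2}-s^2)$. The supremum of the right side over $0<s<1$ is $f_2(\beta)$, since
\[
f_2(\beta)(\beta^{-2}-s^2)-s^2(1-s^2)=\Big(s^2-\frac1{1+\sqrt{1-\beta^2}}\Big)^2 .
\]
The next theorem shows that $f_1$, $f_2$ and the range \eqref{eq:range} are all optimal, even for $D=X$.

\begin{thm}\label{thm:sharp}
Fix $\beta\in(0,1]$, $r_0\ge1$, $s>0$ and a rational $\tau>0$. In each case below there is a matrix $X$ as in \eqref{eq:model}, with RWD parameter $\beta$, $\mathrm{rank}(X_0)=r_0$ and $\mu r_0\gamma/(1-\gamma)=\tau$, on which LRR with $D=X$ and $\lambda=s/(\|X\|\sqrt m)$ fails.
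\begin{enumerate}
\item[(i)] $\tau>f_1(\beta)$. Here $X$ satisfies \eqref{eq:row}.
\item[(ii)] $s\ge1$, or $s<1$ and $\tau>s^2(1-s^2)/(\beta^{-2}-s^2)$.
\item[(iii)] $\tau\ge\beta^2$. Here $X$ satisfies \eqref{eq:row}, and one matrix fails for all $\lambda$.
\end{enumerate}
\end{thm}

In case (i), the size and the norm of $X$ do not depend on $s$. So no rule that chooses $\lambda$ from $\|X\|,n,\gamma,\mu,r_0,\beta$ can beat $f_1$. Case (iii) shows that the dependence on $\beta$ cannot be removed, and that tuning $\lambda$ with knowledge of the answer gains less than a factor of $2$ over $f_1$ in the worst case.

Taking $D=\Id$ and $\beta=1$ in Theorem~\ref{thm:two} gives the following.

\begin{cor}
Outlier Pursuit recovers $\spn{X_0}$ and $\mathcal I_0$ whenever $\lambda^2>\nu$ and $\lambda^2m<1$. Such a $\lambda$ exists whenever $\gamma/(1-\gamma)<1/(\mu r_0)$.
\end{cor}

For $\mu=1$ this condition is $\gamma<1/(r_0+1)$. Xu et al.\ (2012) observe that at $\gamma\ge1/(r_0+1)$ no method can separate samples from outliers in general.

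\begin{rmk}
Replacing $X$ by the whitened matrix $V_X^T=\Sigma_X^{-1}U_X^TX$ changes neither $V_0$ nor $\mathcal I_0$, and it makes $\beta=1$. By Theorem~\ref{thm:two}, LRR on the whitened data recovers $V_0$ and $\mathcal I_0$ for $\gamma/(1-\gamma)<1/(\mu r_0)$, with no condition other than incoherence.
\end{rmk}

\subsection{Proof Outline}\label{sec:outline}
We set up the proof here and give the details in the appendix. Dividing $X$ and $D$ by $\|D\|$ and multiplying $\lambda$ by $\|D\|$, we may assume $\|D\|=1$. Put the samples first, and write
\[
X=[A\Lambda V^T,\ B],\qquad A=DU,\qquad G=(D^+)^TU,
\]
where $V$ consists of the rows of $V_0$ outside $\mathcal I_0$ and $B$ holds the outliers. Then
\begin{equation}\label{eq:AG}
D^TG=U,\qquad A^TG=\Id,\qquad\|A\|\le1,\qquad\|G\|^2\le1+\omega .
\end{equation}

\textbf{Oracle Problem:} The feasible pairs with the desired column space and support are those with $Z=U[\Lambda V^T,W]$ for some $W\in\mathbb R^{r_0\times m}$. Restricted to them, LRR becomes
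\begin{equation}\label{eq:oracle}
\min_W\ \mathrm{tr}\,(\Lambda^2+WW^T)^{1/2}+\lambda\|B-AW\|_{2,1}.
\end{equation}
No column of $B-AW$ can vanish, so this convex and coercive function is differentiable. Let $S=(\Lambda^2+WW^T)^{1/2}$, and let $K$ be $B-AW$ with each column rescaled to length $\lambda$. Then $\|K\|\le\lambda\sqrt m=s$, and $W$ is a minimizer exactly when
\begin{equation}\label{eq:stat}
A^TK=S^{-1}W .
\end{equation}
Fix a minimizer $W$, and let $(\hat Z,\hat C)$ be the corresponding pair.

\textbf{Dual Conditions:} To certify $(\hat Z,\hat C)$ we use
\begin{equation}\label{eq:N}
Q=[NV^T,\ K],\qquad N=(GS-KW^T)\Lambda^{-1}.
\end{equation}
In the setting of Theorem~\ref{thm:one}, this is the certificate of Liu, Xu and Yan (2012) with its infinite series summed. Lemma~\ref{lem:dual} shows that the spectral norm condition on $Q$ holds for every $s<1$. The only remaining condition is $\nu\|N\|^2<\lambda^2$.

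\textbf{Dual Certificates:} It remains to bound $\|N\|$. Lemma~\ref{lem:general} gives $\|N\|^2\le1+\omega/(1-s^2)$ for every dictionary. If $D=X$ and \eqref{eq:row} holds, the outliers are part of the dictionary, and this restricts $W$. Lemma~\ref{lem:self} then gives $\|N\|^2\le1+\kappa\omega$. Its proof takes the Lagrange multiplier of a two-dimensional extremal problem and shows that the same multiplier works in every dimension.

\section{Examples}\label{sec:examples}
\subsection{Numerical Values}
Table~\ref{tb:values} compares the three thresholds.

\begin{table}[ht]
\centering
\caption{Thresholds for $\mu r_0\gamma/(1-\gamma)$. Decimals are rounded, and the last column is asymptotic.}\label{tb:values}
\medskip
\begin{tabular}{|l|ccc|}\hline
 & $\beta=1$ & $\beta=1/2$ & $\beta\to0$\\\hline
$f_0$ (Liu, Xu and Yan, 2012) & $0.029$ & $0.0098$ & $0.055\beta^2$\\
$f_1$ (same hypotheses, optimal) & $1$ & $0.18$ & $\beta^2/2$\\
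$f_2$ (any dictionary, without \eqref{eq:row}, optimal) & $1$ & $0.072$ & $\beta^2/4$\\\hline
\end{tabular}
\end{table}

\subsection{Two Groups of Identical Points}\label{sec:diag}
Our worst-case examples are built from planar data of the form
\begin{equation}\label{eq:two}
\Big[\frac{\va\one_\ell^T}{\sqrt\ell},\ \frac{\vb\one_m^T}{\sqrt m}\Big],\qquad\va,\vb\in\mathbb R^2,
\end{equation}
with $\ell$ samples and $m$ outliers. Here $r_0=\mu=1$ and $\tau=m/\ell$.

The simplest has $\va=\beta\mathbf e_1$, $\vb=\mathbf e_2$ and $D=X$. Then $\|X\|=1$, the RWD parameter is $\beta$, and \eqref{eq:row} holds. The value of \eqref{eq:oracle} is $1+s$. The wrong solution $Z=X^+X$ costs $2$, and the wrong solution $Z=0$ costs $s+\beta s/\sqrt\tau$. So LRR fails if $s\ge1$ or $\beta s\le\sqrt\tau$. For $r_0=1$ this proves Theorem~\ref{thm:sharp}(iii), and also parts (i) and (ii) when $s\ge1$ or $\beta=1$. The other cases need outliers that are not orthogonal to the samples, and are treated in Appendix~\ref{app:sharp}.

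\section{Conclusion}
We have determined the worst-case outlier threshold of LRR, both under the hypotheses of Liu, Xu and Yan and for arbitrary dictionaries without the row space condition. In the second setting the range of $\lambda$ is exact as well.

Two finer questions remain open under \eqref{eq:row}. For $\gamma$ below the threshold, we do not claim that the lower end of the range of $\lambda$ in Theorem~\ref{thm:one} is optimal. And if $\lambda$ may be tuned to each individual matrix, we know only that the threshold lies between $f_1(\beta)$ and $\beta^2$. We have not treated noisy samples.

\section*{References}
\begingroup\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}
J.~Costeira and T.~Kanade (1998). A multibody factorization method for independently moving objects. \emph{International Journal of Computer Vision}, \textbf{29}(3): 159--179.

G.~Lerman and T.~Zhang (2026). The sharp phase transition of Tyler's M-estimator for robust subspace recovery. arXiv:2606.06782.

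G.~Liu and P.~Li (2014). Recovery of coherent data via low-rank dictionary pursuit. In \emph{Advances in Neural Information Processing Systems}, 1206--1214.

G.~Liu, Z.~Lin, S.~Yan, J.~Sun, Y.~Yu and Y.~Ma (2013). Robust recovery of subspace structures by low-rank representation. \emph{IEEE Transactions on Pattern Analysis and Machine Intelligence}, \textbf{35}(1). arXiv:1010.2955.

G.~Liu, Z.~Lin and Y.~Yu (2010). Robust subspace segmentation by low-rank representation. In \emph{International Conference on Machine Learning}, 663--670.

G.~Liu, H.~Xu, J.~Tang, Q.~Liu and S.~Yan (2016). A deterministic analysis for LRR. \emph{IEEE Transactions on Pattern Analysis and Machine Intelligence}, \textbf{38}(3).

G.~Liu, H.~Xu and S.~Yan (2012). Exact subspace segmentation and outlier detection by low-rank representation. In \emph{AISTATS}, PMLR \textbf{22}: 703--711. arXiv:1109.1646.

T.~Maunu and G.~Lerman (2019). Robust subspace recovery with adversarial outliers. arXiv:1904.03275.

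S.~Parrott (1978). On a quotient norm and the Sz.-Nagy--Foia\c{s} lifting theorem. \emph{Journal of Functional Analysis}, \textbf{30}: 311--328.

A.~Talwalkar, L.~Mackey, Y.~Mu, S.-F.~Chang and M.~I.~Jordan (2013). Distributed low-rank subspace segmentation. arXiv:1304.5583.

H.~Xu, C.~Caramanis and S.~Sanghavi (2012). Robust PCA via outlier pursuit. \emph{IEEE Transactions on Information Theory}, \textbf{58}(5). arXiv:1010.4237.

H.~Zhang, Z.~Lin, C.~Zhang and E.~Y.~Chang (2015). Exact recoverability of robust PCA via outlier pursuit with tight recovery bounds. In \emph{AAAI Conference on Artificial Intelligence}.
\endgroup

\appendix
\section{Dual Conditions}
We keep the notation of Section~\ref{sec:outline}, with $\|D\|=1$. Put $\Theta=S^{-1}W=A^TK$ and $\bar V^T=S^{-1}[\Lambda V^T,W]$. Then $\bar V$ has orthonormal columns, $\hat Z=US\bar V^T$, and
\begin{equation}\label{eq:theta}
\Id-\Theta\Theta^T=S^{-1}\Lambda^2S^{-1}.
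\end{equation}
The subgradients of the nuclear norm at $\hat Z$ are the matrices $U\bar V^T+F$ with $U^TF=0$, $F\bar V=0$ and $\|F\|\le1$. The bound on $F$ below is an instance of the contraction completion argument of Parrott (1978).

\begin{lem}\label{lem:dual}
(a) If $s<1$ and $\nu\|N\|^2<\lambda^2$, then $(\hat Z,\hat C)$ is the unique solution of \eqref{eq:lrr}.

(b) Suppose that $r_0=1$, $V=\one_\ell/\sqrt\ell$ and $D$ has full row rank. If $|N|^2>\lambda^2\ell$, then the optimal value of \eqref{eq:lrr} is strictly smaller than that of \eqref{eq:oracle}, so LRR fails.
\end{lem}

\begin{proof}
(a) By \eqref{eq:N}, $Q\bar V=(N\Lambda+KW^T)S^{-1}=G$, so $D^TQ\bar V=U$. Also
\[
A^TN=(S-S^{-1}WW^T)\Lambda^{-1}=S^{-1}\Lambda,
\]
so $U^TD^TQ=A^TQ=\bar V^T$. Hence $D^TQ=U\bar V^T+F$, where $F=(\Id-UU^T)D^TQ$ satisfies $U^TF=0$ and $F\bar V=0$.

Write $F=[F_1V^T,F_2]$ with $F_2=(\Id-UU^T)D^TK$. From $F\bar V=0$ we get $F_1=-F_2W^T\Lambda^{-1}$. By the Woodbury identity,
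\[
FF^T=F_2(\Id+W^T\Lambda^{-2}W)F_2^T=F_2(\Id-\Theta^T\Theta)^{-1}F_2^T .
\]
Since $\|D^TK\|\le s<1$,
\[
F_2^TF_2=K^TDD^TK-\Theta^T\Theta\prec\Id-\Theta^T\Theta .
\]
Therefore $\|F\|<1$. The sample columns of $Q$ have length at most $\sqrt\nu\|N\|<\lambda$, and the outlier columns have length $\lambda$. So every feasible pair satisfies
\[
\|Z\|_*+\lambda\|C\|_{2,1}\ge\langle D^TQ,Z\rangle+\langle Q,C\rangle=\langle Q,X\rangle,
\]
with equality at $(\hat Z,\hat C)$.

Suppose that equality holds at $(Z,C)$. Then $C$ vanishes on the sample columns. Moreover each pair $(p,q)$ of singular vectors of $Z$ has $p^TD^TQq=1$. As $\|F\|<1$, this forces $p\in\spn U$ and $q\in\spn{\bar V}$. Thus $Z=UE\bar V^T$ for some square matrix $E$. The sample columns of $X=DZ+C$ give $A\Lambda V^T=AES^{-1}\Lambda V^T$. Since $A$ is injective, $E=S$ and $Z=\hat Z$.

(b) Suppose that the two values agree. Then $(\hat Z,\hat C)$ is optimal for \eqref{eq:lrr}, so there is $Q'\in\lambda\,\partial\|\hat C\|_{2,1}$ with $D^TQ'\in\partial\|\hat Z\|_*$. The first condition gives $Q'=[Q_1,K]$, where the columns of $Q_1$ have length at most $\lambda$. The second gives $D^TQ'\bar V=U=D^TG$, so $Q'\bar V=G$. This means $Q_1V=N$, and therefore $|N|\le\lambda\sqrt\ell$.
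\end{proof}

\section{Proof of Theorem~\ref{thm:two}}
\begin{lem}\label{lem:general}
If $s<1$, then $\|N\|^2\le1+\omega/(1-s^2)$.
\end{lem}

\begin{proof}
Let $u\ne0$ and $z=S\Lambda^{-1}u$, scaled so that $|z|=1$. Put
\[
g=Gz,\qquad v=Az,\qquad k=KK^Tv,\qquad x=|K^Tv|^2=v\cdot k\in[0,s^2].
\]
Then $Nu=g-k$ by \eqref{eq:stat}, and $|u|^2=1-x$ by \eqref{eq:theta}. By \eqref{eq:AG} we have $g\cdot v=1$, $|v|\le1$ and $|g|^2\le1+\omega$. Also $|k|^2\le s^2x$. It follows that
\[
|g-v|^2\le\omega,\qquad(g-v)\cdot v\ge0,\qquad|k-xv|^2\le x(s^2-x).
\]
Hence
\[
g\cdot k=x+(g-v)\cdot(k-xv)+x(g-v)\cdot v\ge x-\sqrt{\omega x(s^2-x)},
\]
and so
\begin{align}
|g-k|^2&\le1+\omega-2x+2\sqrt{\omega x(s^2-x)}+s^2x\notag\\
&=(1-x)^2+\big(\sqrt\omega+\sqrt{x(s^2-x)}\big)^2\notag\\
&\le(1-x)^2+\Big(\frac{\omega}{1-s^2}+x\Big)\big((1-s^2)+(s^2-x)\big)=(1-x)\Big(1+\frac{\omega}{1-s^2}\Big).\label{eq:cs}
\end{align}
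The last inequality is Cauchy--Schwarz.
\end{proof}

Lemmas~\ref{lem:dual}(a) and~\ref{lem:general} give the first assertion of Theorem~\ref{thm:two}. For the second, put $c=\sqrt{1-\beta^2}$. If $\gamma<\gamma^*$, the stated $\lambda$ has $s^2<1/(1+c)\le1$, and so $1+\omega/(1-s^2)\le1/(1-c)$. Also $\nu<f_2(\beta)/(\gamma^*n)$. The product of these two bounds is $1/((1+c)\gamma^*n)=\lambda^2$, which proves \eqref{eq:range}.\qed

\section{Proof of Theorem~\ref{thm:one}}
\subsection{The Two-Dimensional Problem}\label{app:scalar}
In this subsection $\omega>0$. For $\zeta\ge0$, the letter $t$ always stands for $\sqrt{1+\zeta}$. For $y>0$ and $0<j\le1$, define
\begin{align*}
\Phi_j(\zeta,y)&=(1+\omega)t^2+j\zeta+\frac{2\zeta t}{y},\\
R_j(\zeta,y)&=j-\frac{\zeta}{t^2}-\Big(jy+\frac\zeta t\Big)^2-\frac\zeta\omega\Big(\frac1t+\frac1y\Big)^2 .
\end{align*}
Appendix~\ref{app:sharp} will show that, for data of the form \eqref{eq:two} and $j=s^2$, the function $\Phi_j$ is $|N|^2$ and the equation $R_j=0$ expresses $\|X\|=1$.

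Substituting $\zeta=(a+b)/2$ and $ty=(1-b)/2$ gives $1+t/y=(3+a)/(1-b)$, and then
\begin{align*}
t^2R_1&=\frac{3+a}{4\omega(1-b)^2}\big[\omega(1-a)(1-b)^2-2(a+b)(3+a)\big],\\
\Phi_1&=1+\omega\,\frac{3+ab}{2}\qquad\text{when }R_1=0 .
\end{align*}

Now let $(a,b)$ attain the maximum in \eqref{eq:kappa}. Small positive $a$ and $b$ are feasible, so $ab>0$. It follows that $a,b\in(0,1)$ and that the constraint holds with equality. Let $(\zeta_0,y_0)$ be the corresponding point, and put
\[
t_0=\sqrt{1+\zeta_0},\qquad\rho=y_0+\frac{\zeta_0}{t_0}=\frac{1+a}{2t_0},\qquad c_0=1-\rho^2-2\rho y_0 .
\]
Then $R_1(\zeta_0,y_0)=0$ and $\Phi_1(\zeta_0,y_0)=1+\kappa\omega$. Moreover $0<\zeta_0<1$, $y_0\le1/2$ and $\rho\le1/t_0$.

We need a lower bound on $c_0$. The Lagrange condition for \eqref{eq:kappa} is
\[
\frac a{a+b}+\frac a{3+a}+\frac a{1-a}=\frac b{a+b}+\frac{2b}{1-b},
\]
which simplifies to $(3-a)b^2+3(1-a^2)b-a(3-a)=0$. The left side is increasing in $b\ge0$. At $b=3a/4$ it equals $-a(45a^2-43a+12)/16$, which is negative. Hence $b\ge3a/4$, and
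\begin{equation}\label{eq:c0}
t_0^2c_0=\frac{1-2a-a^2}{4}+\frac{b(2+a)}{2}\ge\frac{2+2a+a^2}{8}\ge\frac{1+a}4,\qquad\text{so}\quad c_0\ge\frac{\rho}{2t_0}.
\end{equation}

The point $(\zeta_0,y_0)$ is a local maximum of $\Phi_1$ on the curve $R_1=0$. Since $\partial_\zeta\Phi_1>0$ and $\partial_\zeta R_1<0$, there is $M>0$ such that
\begin{equation}\label{eq:kkt}
\nabla\Phi_1+M\zeta_0\nabla R_1=0\qquad\text{at }(\zeta_0,y_0).
\end{equation}
Define
\begin{align*}
\varphi(\zeta)&=\frac tM+\rho y_0^2,\\
\Psi(\zeta)&=(1+\omega)t^2+\zeta+M\Big[\omega\varphi^2-\frac{2\varphi\zeta}{t}+\frac{\zeta}{t^2}-\frac{2\rho\zeta^2}{t}-(4\rho y_0-\rho^2)\zeta\Big].
\end{align*}

\begin{lem}\label{lem:scalar}
For $0\le\zeta\le1$,
\[
\Omega(\zeta):=\Psi(\zeta)+\frac{M\rho^2}{c_0}\,\zeta\Big(\frac\zeta t-\frac{\zeta_0}{t_0}\Big)^2\le1+\kappa\omega .
\]
\end{lem}

\begin{proof}
Expanding the squares verifies the identity
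\[
\Psi(\zeta)=\Phi_1(\zeta,y_0)+M\zeta R_1(\zeta,y_0)+\frac M\omega\Big(\omega\varphi-\frac\zeta t-\frac\zeta{y_0}\Big)^2+M\zeta\Big(y_0+\frac\zeta t-\rho\Big)^2 .
\]
Both squares vanish at $\zeta_0$: the first by the $y$-component of \eqref{eq:kkt}, and the second by the definition of $\rho$. Together with the $\zeta$-component of \eqref{eq:kkt}, this gives $\Psi(\zeta_0)=1+\kappa\omega$ and $\Psi'(\zeta_0)=0$.

Up to an affine function of $\zeta$,
\[
\Psi(\zeta)=2\omega\rho y_0^2\,t-\frac M{t^2}-2M\rho\,h(\zeta),\qquad h(\zeta)=\frac{\zeta^2+y_0^2\zeta}{t}.
\]
The first term is concave in $\zeta$. The second lies below its tangent at $\zeta_0$ by exactly $M(\zeta-\zeta_0)^2/(t^2t_0^4)$. For the third, $t\le\sqrt2$ and $y_0\le1/2$ give
\[
h''(\zeta)=\frac3{4t}+\frac{2-y_0^2}{4t^3}+\frac{3(1-y_0^2)}{4t^5}\ge\frac{71}{64\sqrt2}>\frac34 .
\]
Therefore
\begin{equation}\label{eq:gap}
\Psi(\zeta)\le1+\kappa\omega-M\Big(\frac1{2t_0^4}+\frac{3\rho}4\Big)(\zeta-\zeta_0)^2 .
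\end{equation}

On the other hand,
\[
\frac\zeta t-\frac{\zeta_0}{t_0}=\frac{\zeta-\zeta_0}{tt_0}\cdot\frac{1+tt_0}{t+t_0}.
\]
The last fraction is nondecreasing in $t,t_0\in[1,\sqrt2]$, so its square is at most $9/8$. Using $\zeta/t^2\le1/2$ and \eqref{eq:c0}, we obtain
\begin{equation}\label{eq:loss}
\frac{\rho^2}{c_0}\,\zeta\Big(\frac\zeta t-\frac{\zeta_0}{t_0}\Big)^2\le\frac{9\rho}{8t_0}(\zeta-\zeta_0)^2 .
\end{equation}
Finally, $\rho\le1/t_0$ and $0<t_0^2(9-6t_0)\le3$, so
\[
\frac{9\rho}{8t_0}-\frac{3\rho}4\le\frac{9-6t_0}{8t_0^2}\le\frac3{8t_0^4}<\frac1{2t_0^4}.
\]
Combining this with \eqref{eq:gap} and \eqref{eq:loss} proves the lemma.
\end{proof}

\subsection{Reduction to Two Dimensions}
\begin{lem}\label{lem:self}
Suppose that $D=X$, \eqref{eq:row} holds and $s<1$. Then $\|N\|^2\le1+\kappa\omega$.
\end{lem}

\begin{proof}
For $\omega=0$ this is Lemma~\ref{lem:general}, so let $\omega>0$. Here $\Lambda=\Id$ and $AA^T+BB^T=XX^T\preceq\Id$. From $X^TG=V_0$ we get $B^TG=0$. Write $B=AW+KY$, where $Y$ is diagonal with positive entries, and put
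\[
J=K^TK\preceq\Id,\qquad\Xi=W^TS^{-1}W .
\]
By \eqref{eq:AG} and \eqref{eq:stat},
\begin{equation}\label{eq:products}
G^TK=-WY^{-1},\qquad B^TK=\Xi+YJ .
\end{equation}

\emph{Step 1: $\|W\|\le1$.} Let $u$ be a unit eigenvector of $S$ for its largest eigenvalue $\sigma$. Put $\xi=W^Tu$ and $v=Au\ne0$. Then $|\xi|=\|W\|$, $1+|\xi|^2=\sigma^2$ and $K^Tv=\xi/\sigma$. Since $\|[A,B]\|\le1$,
\[
\sigma|v|\ge v\cdot(Au+B\xi)=v\cdot(AS^2u+KY\xi)=\sigma^2|v|^2+\frac{\xi\cdot Y\xi}{\sigma}\ge\sigma^2|v|^2 .
\]
So $\|W\|=\sigma|K^Tv|\le\sigma|v|\le1$.

\emph{Step 2: three inequalities.} Now let $u$ be any unit vector, and put
\[
\xi=W^Tu,\qquad p=Y^{-1}\xi,\qquad\pi=J\xi,\qquad z=\varphi(WW^T)u=\frac{Su}{M}+\rho y_0^2u .
\]
Since $Nu=GSu-K\xi$, \eqref{eq:products} gives
\begin{equation}\label{eq:i1}
|Nu|^2\le(1+\omega)|Su|^2+2\,Su\cdot Wp+|\xi|^2 .
\end{equation}
Next we apply $|v|^2\ge|A^Tv|^2+|B^Tv|^2$ to $v=Gz+K\xi$. We have
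\[
|v|^2\le(1+\omega)|z|^2-2z\cdot Wp+\pi\cdot\xi,\qquad A^Tv=z+S^{-1}W\xi,\qquad B^Tv=\Xi\xi+Y\pi,
\]
and therefore
\begin{equation}\label{eq:i2}
0\le\omega|z|^2-2z\cdot Wp-2z\cdot S^{-1}W\xi-|S^{-1}W\xi|^2+\pi\cdot\xi-|\Xi\xi+Y\pi|^2 .
\end{equation}
For the last term, note that $(\pi-y_0p)\cdot Y(\pi-y_0p)\ge0$ gives $\pi\cdot Y\pi\ge2y_0\,\pi\cdot\xi-y_0^2\,\xi\cdot p$. Also $J^2\preceq J$ gives $|\pi|^2\le\pi\cdot\xi$. Hence
\begin{align}
|\Xi\xi+Y\pi|^2&\ge2\rho\,\pi\cdot(\Xi\xi+Y\pi)-\rho^2|\pi|^2\notag\\
&\ge2\rho\,\pi\cdot\Xi\xi+(4\rho y_0-\rho^2)\,\pi\cdot\xi-2\rho y_0^2\,\xi\cdot p .\label{eq:i3}
\end{align}

\emph{Step 3: combining them.} Insert \eqref{eq:i3} into \eqref{eq:i2}, multiply by $M$, and add the result to \eqref{eq:i1}. Because $Mz\cdot Wp=Su\cdot Wp+M\rho y_0^2\,\xi\cdot p$, all terms containing $p$ cancel. This leaves
\begin{align*}
|Nu|^2\le{}&(1+\omega)|Su|^2+|\xi|^2\\
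&+M\Big[\omega|z|^2-2z\cdot S^{-1}W\xi-|S^{-1}W\xi|^2+(1-4\rho y_0+\rho^2)\,\pi\cdot\xi-2\rho\,\pi\cdot\Xi\xi\Big].
\end{align*}
If $\pi$ were equal to $\xi$, the right side would be $u^T\Psi(WW^T)u$. In general write $\pi=\xi-\eta$, and put $\Xi'=\Xi-(\zeta_0/t_0)\Id$. Since $\zeta_0/t_0=\rho-y_0$, we get
\[
|Nu|^2\le u^T\Psi(WW^T)u+M\big[2\rho\,\eta\cdot\Xi'\xi-c_0\,\eta\cdot\xi\big].
\]
As $\eta=(\Id-J)\xi$ and $0\preceq J\preceq\Id$, we have $\eta\cdot\xi\ge|\eta|^2$. So the bracket is at most $\rho^2|\Xi'\xi|^2/c_0$. Moreover
\[
\Xi'\xi=W^T\big(S^{-1}WW^T-(\zeta_0/t_0)\Id\big)u .
\]
Hence $|Nu|^2\le u^T\Omega(WW^T)u$. By Step 1 the eigenvalues of $WW^T$ lie in $[0,1]$, and Lemma~\ref{lem:scalar} finishes the proof.
\end{proof}

Lemmas~\ref{lem:dual}(a) and~\ref{lem:self} give the first assertion of Theorem~\ref{thm:one}. If $\gamma<\gamma^*$ and $\lambda^2=1/(\gamma^*n)$, then $s^2=\gamma/\gamma^*<1$ and $\nu/f_1(\beta)<1/(\gamma^*n)$. This gives the second.\qed

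\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}
We first treat $r_0=1$. By Section~\ref{sec:diag}, it remains to prove (i) and (ii) for $s<1$ and $\omega>0$. Throughout, $\ell$ and $m$ are positive integers with $m/\ell=\tau$.

\subsection{Part (i)}
Put $j=s^2$. We first find $\zeta,y>0$ with
\begin{equation}\label{eq:point}
R_j(\zeta,y)=0,\qquad\Phi_j(\zeta,y)\ge j(1+\kappa\omega).
\end{equation}
In terms of $v=t/y$ and $\sigma=jt^2$,
\[
t^2R_j=\sigma-\zeta-\Big(\zeta+\frac\sigma v\Big)^2-\frac{\zeta(1+v)^2}{\omega},\qquad\Phi_j=1+\omega+\zeta(\omega+1+j+2v).
\]
Let $\theta=j/(1+(1-j)\zeta_0)\le1$ and $\zeta=\theta\zeta_0$, so that $\sigma=\theta t_0^2$. At $v=v_0:=t_0/y_0$ we then have $t^2R_j\ge\theta t_0^2R_1(\zeta_0,y_0)=0$. Since $R_j\to-\infty$ as $v\to\infty$, there is $v\ge v_0$ with $R_j=0$. Using $\zeta_0(\omega+2+2v_0)=(\kappa-1)\omega$ and $j-\theta=(1-j)\theta\zeta_0$, we find
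\[
\Phi_j-j(1+\kappa\omega)\ge(1-j)\big[1+\omega-\theta\zeta_0\big(1+(\kappa-1)\omega\big)\big]\ge0 .
\]
This proves \eqref{eq:point}.

Let $w=\sqrt\zeta$, and define
\[
\Gamma=\begin{pmatrix}1+\omega&-w/y\\-w/y&j\end{pmatrix},\qquad L=\begin{pmatrix}1&0\\w/t&jy+\zeta/t\end{pmatrix}.
\]
The matrix $\Gamma-LL^T$ has first entry $\omega>0$ and determinant $\omega R_j=0$. So it is positive semidefinite and singular. As $L$ is invertible, $\Gamma$ is the Gram matrix of a basis $\vg,\vk$ of $\mathbb R^2$. Define $\va$ by $\vg\cdot\va=1$ and $\vk\cdot\va=w/t$, and let $\vb=w\va+y\vk$. Then $[\vg,\vk]^T[\va,\vb]=L$.

Let $X$ be the matrix \eqref{eq:two}. We have $[\vg,\vk]^T(\Id-XX^T)[\vg,\vk]=\Gamma-LL^T$, so $\|X\|=1$. Also $X^T\vg=V_0$. Hence \eqref{eq:row} holds, $G=\vg$, and the RWD parameter is $1/|\vg|=\beta$.

For $W=w\one_m^T/\sqrt m$ we get $S=t$ and $K=\vk\one_m^T/\sqrt m$, and \eqref{eq:stat} holds. Thus $N=t\vg-w\vk$, and
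\[
|N|^2=\Phi_j(\zeta,y)\ge\frac{s^2}{f_1(\beta)}>\frac{s^2}{\tau}=\lambda^2\ell .
\]
By Lemma~\ref{lem:dual}(b), LRR fails.

\subsection{Part (ii)}
The hypothesis says that $1+\omega/(1-s^2)>s^2/\tau$. We first construct an example with an external dictionary, and then move the dictionary into the data.

\emph{An external dictionary.} Let $0<c<\sqrt\omega$, let $\varepsilon>0$ be small, and put
\[
D_0=\mathrm{diag}(1,\varepsilon),\qquad U=\big(\sqrt{1-\varepsilon^2c^2},\ \varepsilon c\big)^T,\qquad\va=D_0U,\qquad\vg=D_0^{-1}U .
\]
Then $|\vg|^2<1+\omega$. Choose $x\in(0,s^2)$ with $x/(s^2-x)=\omega/(1-s^2)^2$, which is the case of equality in the last step of \eqref{eq:cs}. Let
\[
\vk=\big(\sqrt x,\ -\sqrt{s^2-x}\big)^T,\qquad\vartheta=\va\cdot\vk,\qquad w=\frac{\vartheta}{\sqrt{1-\vartheta^2}},\qquad\vb=w\va+\vk .
\]
Take the data \eqref{eq:two}, the dictionary $D_0$ and $\lambda=s/\sqrt m$. Then $\Lambda=1$ and $G=\vg$. The matrix $W=w\one_m^T/\sqrt m$ satisfies \eqref{eq:stat}, and $N=(\vg-\vartheta\vk)/\sqrt{1-\vartheta^2}$. As $\varepsilon\to0$ and $c\to\sqrt\omega$,
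\[
|N|^2\to\frac{(1-x)^2+\big(\sqrt\omega+\sqrt{x(s^2-x)}\big)^2}{1-x}=1+\frac\omega{1-s^2}.
\]
Fix $\varepsilon$ and $c$ with $|N|^2>s^2/\tau$. By Lemma~\ref{lem:dual}(b), the optimal value $H^*$ of LRR is smaller than the oracle value $H^{\circ}$.

Averaging the columns of $Z$ within each group of identical points does not increase the objective. Hence $H^*$ is the minimum of
\[
H(l_1,l_2)=\|D_0^{-1}[l_1,l_2]\|_*+\frac s{\sqrt\tau}|\va-l_1|+s|\vb-l_2|
\]
over $l_1,l_2\in\mathbb R^2$, and $H^\circ$ is its minimum over $l_1=\va$, $l_2\in\spn{\va}$. Neither value depends on $m$.

\emph{The data as dictionary.} Let $m\to\infty$ with $m/\ell=\tau$. Put $\delta=1/m$ and
\[
X=\Big[\frac{\delta\va\one_\ell^T}{\sqrt\ell},\ \frac{\delta\vb\one_{m-2}^T}{\sqrt{m-2}},\ D_0\Big],\qquad\lambda=\frac s{\|X\|\sqrt m}.
\]
The last $m$ columns lie outside $\spn\va$ and are the outliers. We have $XX^T\to D_0^2$, so $\|X\|\to1$. For the dictionary $X$,
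\[
G=\frac{(XX^T)^{-1}\va}{\big(\va^T(XX^T)^{-1}\va\big)^{1/2}}\to\vg,
\]
so $X$ has RWD parameter $\beta$ for large $m$. Also $\lambda\sqrt\ell\to s/\sqrt\tau$ and $\lambda\sqrt{m-2}\to s$. Uniformly over all $Z$ with $\spn Z\subseteq\spn{X^T}$,
\[
\|Z\|_*=\|(XX^T)^{-1/2}XZ\|_*=(1+o(1))\|D_0^{-1}XZ\|_* .
\]

Let $(l_1,l_2)$ minimize $H$, and choose such a $Z$ with
\[
XZ=\delta\big[l_1\one_\ell^T/\sqrt\ell,\ l_2\one_{m-2}^T/\sqrt{m-2},\ 0\big].
\]
Its cost is $\lambda(1+\varepsilon)+\delta(H^*+o(1))$.

Now consider any pair with the desired column space and support. The last two columns of $XZ$ have length at most $\|X\|\|Z\|_*$. So the last two columns of $C$ contribute at least $\lambda(1+\varepsilon)-2s\|Z\|_*/\sqrt m$ to the cost. Deleting the last two columns of $Z$ does not increase its nuclear norm. After averaging within the two groups, we see that the total cost is at least $\lambda(1+\varepsilon)+\delta(1-o(1))H^\circ$. Since $H^*<H^\circ$, LRR fails for large $m$.

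\subsection{Higher Rank}
Let $X$ be any of the examples above, including that of Section~\ref{sec:diag}. Replace it by $\mathrm{diag}(X,X')$, where $X'$ consists of $r_0-1$ mutually orthogonal groups of $\ell$ identical samples, and each group has singular value $\|X\|$. The new matrix has $\mu=1$ and $\mu r_0\gamma/(1-\gamma)=m/\ell=\tau$. Its norm, its RWD parameter and the validity of \eqref{eq:row} are unchanged.

Deleting the off-diagonal blocks of $Z$ increases neither term of the LRR objective. So a wrong optimal solution for $X$, together with any optimal solution for $X'$, is a wrong optimal solution for $\mathrm{diag}(X,X')$. This completes the proof of Theorem~\ref{thm:sharp}.\qed

\end{document}
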